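# Authentication over noisy channels from parity and repetition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, El Gamal and Poor showed that if the opponent's channel is not less noisy than the receiver's, then impersonation and substitution can both be made as hard as guessing the key, even when the key is reused. The known proofs rest on a strong-secrecy coding theorem for the wiretap channel. We give a short, self-contained proof that uses no coding theorem, random codebook, typicality or law of large numbers. Each bit is sent as the parity of random signs, and this is repeated. A single second-moment identity gives both reliability and secrecy.

## 1. The theorem

We use the model of [1]. The sender is connected to the receiver by a discrete memoryless channel $W:\mathcal X\to\mathcal Y$, and to the opponent by another, $V:\mathcal X\to\mathcal Z$. All alphabets are finite. The hypothesis is that $V$ is *not less noisy* than $W$, in the standard sense:

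$$I(U;Y)>I(U;Z)\quad\text{for some Markov chain } U\to X\to(Y,Z). \tag{H}$$

The sender and receiver share a key $K$ with law $\pi$ on a finite set $\mathcal K$. Put $\pi^*=\max_k\pi(k)$. For a uniform key, $\pi^*=2^{-H(K)}$. The messages $M_1,\dots,M_J$ lie in a finite set $\mathcal M$ with $|\mathcal M|\ge2$. They may have any joint law independent of $K$.

A *scheme* of length $n$ consists of a randomized encoder $f(k,m)\in\mathcal X^n$ and a decoder $g(y,k)$ that outputs a message or rejects. Every packet uses the same key and fresh encoder randomness. Let $e(k,m)$ be the probability that an undisturbed packet is not decoded to $m$. Let $P_e$ be the maximum of $e(k,m)$, and let $\bar P_e\le P_e$ be its average over $k\sim\pi$ and uniform $m$.

The opponent can hand the receiver any word in $\mathcal Y^n$. There are two attacks.

- **Impersonation.** After seeing $i-1$ packets through $V$, he tries to have a word accepted. His best success probability is $P_{I,i}$.
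- **Substitution.** After seeing $i$ packets through $V$, he replaces the last one and tries to have a message other than $M_i$ accepted. His best success probability is $P_{S,i}$.

The cheating probability $P_D$ is the largest of these numbers over $i\le J$. Call the opponent *informed* if he is also told the messages.

**Theorem A.**

(a) *Assume* (H). *For all $\mathcal K,\mathcal M,J$, all $\delta>0$ and all sufficiently large $n$, there is a scheme of length $n$ such that, even against an informed opponent,*
$$P_e\le\delta,\qquad P_{I,i},\,P_{S,i}\le\pi^*+\delta\quad(1\le i\le J).$$

(b) *Every scheme satisfies*
$$P_{I,i}\ge\pi^*-\bar P_e,\qquad P_{S,i}\ge\pi^*\Big(1-\frac1{|\mathcal M|}\Big)-\bar P_e.$$
*Against an informed opponent, $P_{S,i}\ge\pi^*-2\bar P_e$.*

For a uniform key this gives Theorem 1 ($J=1$) and Theorem 2 (any $J$) of [1], which are written there as $P_{I,i}=P_{S,i}=P_D=2^{-H(K)}$. As in the proofs in [1], the equalities are limits as $n\to\infty$. They involve two conventions that [1] leaves implicit.

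First, the key must be uniform on its support. Otherwise $\pi^*>2^{-H(K)}$, and Theorem A shows that the correct value is $\pi^*$.

Second, the lower bound on $P_{S,i}$ needs an opponent who can avoid the true message. If $Z$ is independent of $X$, the message is uniform and the opponent is uninformed, then every scheme has $P_{S,1}=(1-1/|\mathcal M|)P_{I,1}$. So one takes either an informed opponent or $|\mathcal M|\to\infty$. Theorem A covers both readings. The conclusion $P_D\to\pi^*$ needs neither.

## 2. Previous proofs and what is new

Lai, El Gamal and Poor [1, 2] send the key with a wiretap code and let the receiver check it. We keep this idea. The difficulty is to construct a code that the receiver can decode and whose output at the opponent is almost independent of the key. They quote a lemma of Csiszár [3] on partitions of constant-composition codebooks. Later authentication results also build or quote strongly secure codes [4, 5].

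The shortest complete route that I know in the literature replaces Csiszár's lemma by Hayashi's one-shot wiretap theorem [6, Lemma 2 and Theorem 3]; see also [7]. Other routes use universal hashing [8] or polar codes [9]. All of these are designed to reach the secrecy capacity, which the authentication theorem does not require. The table compares the route through [6] with ours.

| Task | Via [6] | Here |
|---|---|---|
| Using (H) | Prefix channel and choice of rates | One second derivative |
| The code | Random binned codebook, then selection of a good one | Explicit formula (2) |
| Reliability | Random-coding bound | Identity (3) and Cauchy–Schwarz |
| Secrecy | Soft-covering lemma with truncated likelihood ratios | Identity (3) and Cauchy–Schwarz |
| The limit | Concentration of two information densities | $(a/c)^r\to\infty$ and $(b/c)^r\to0$ for $b<c<a$ |

**What is new** is the proof of Theorem A in Section 3, with an explicit code for every channel pair satisfying (H). Its ingredients have antecedents.

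- Lemma 1 is a form of one direction of the $\chi^2$ characterization of the less noisy order by Makur and Polyanskiy [10, Theorem 1]. Its proof uses the convexity viewpoint of van Dijk [11].
- Hiding a bit in a parity goes back to Wyner [12]. Sahai and Vadhan [13] combined parity with repetition to polarize statistical distance, and Holenstein and Renner [14] linked such polarization to one-way key agreement.
- Berman, Degwekar, Rothblum and Vasudevan [15] showed that a gap in triangular discrimination can be polarized. This is the mechanism behind Lemma 2.

The observation that joins them is that (H) supplies exactly the gap that parity and repetition amplify. Indeed, the $\chi^2$ quantity (1) below is also the triangular discrimination between the outputs of $p+h$ and $p-h$. To my knowledge the authentication theorem has not been proved this way before. No cited result is used in the proof.

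The theorems of [1] assert no rate and no speed of convergence, but Csiszár's lemma does give a positive rate and exponentially small errors. Section 4 recovers both by a short additional argument, which Theorem A does not need. We do not obtain key rates up to the secrecy capacity.

## 3. Proof of Theorem A

Write $d(P,Q)=\frac12\|P-Q\|_1$. We use two elementary facts: $|P(A)-Q(A)|\le d(P,Q)$ for every event $A$, and $d(\bigotimes_j P_j,\bigotimes_j Q_j)\le\sum_j d(P_j,Q_j)$. The second follows by changing one factor at a time.

For a real vector $v$ on $\mathcal X$ and a channel $C$, put $(vC)(w)=\sum_x v(x)C(w|x)$. Given a probability vector $p$ and a real vector $h$ with $|h|\le p$ coordinatewise, define

$$\gamma(C)=\sum_{w:\,(pC)(w)>0}\frac{(hC)(w)^2}{(pC)(w)}. \tag{1}$$

Since $|hC|\le pC$, the vector $hC$ vanishes wherever $pC$ does, and $0\le\gamma(C)\le1$.

### 3.1 A perturbation that the receiver sees better

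**Lemma 1.** *Under* (H) *there are a probability vector $p$ and a vector $h$, with $\sum_xh(x)=0$ and $|h|\le p$, such that $a:=\gamma(W)$ is larger than $b:=\gamma(V)$.*

*Proof.* Let $\Phi(q)=H(qW)-H(qV)$, with entropy in nats. Then
$$0<I(U;Y)-I(U;Z)=\Phi(\mathbb E\,P_{X|U})-\mathbb E\,\Phi(P_{X|U}).$$
By Jensen's inequality, $\Phi$ is not convex. So for some probability vectors $q_0,q_1$, the function $\varphi(\theta)=\Phi((1-\theta)q_0+\theta q_1)$ is not convex on $[0,1]$.

This function is continuous on $[0,1]$. It is smooth on $(0,1)$, because there each output probability is either always positive or always zero. Hence $\varphi''(\theta)<0$ for some $\theta\in(0,1)$. Put
$$p=(1-\theta)q_0+\theta q_1,\qquad h=\theta(1-\theta)(q_1-q_0).$$
Then $\sum_x h(x)=0$ and $|h|\le p$. Since $(-x\ln x)''=-1/x$, we have $b-a=\theta^2(1-\theta)^2\varphi''(\theta)<0$. ∎

### 3.2 One secret bit

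**Lemma 2.** *Assume* (H) *and let $\varepsilon>0$. There are an integer $n_0$ and distributions $\mu_+,\mu_-$ on $\mathcal X^{n_0}$ whose output laws $R_\pm$ at the receiver and $Q_\pm$ at the opponent satisfy*
$$\sum_y\sqrt{R_+(y)R_-(y)}\le\varepsilon,\qquad d(Q_+,Q_-)\le\varepsilon.$$

*Proof.* Take $p,h,a,b$ from Lemma 1. For positive integers $r,N$ and $s=\pm1$, put $n_0=rN$ and

$$\mu_s=\big(p^{\otimes r}+s\,h^{\otimes r}\big)^{\otimes N}. \tag{2}$$

This is a probability distribution because $|h|\le p$ and $\sum_x h(x)=0$.

Let $C$ be either channel. By linearity, the output law of $\mu_s$ is $\big((pC)^{\otimes r}+s(hC)^{\otimes r}\big)^{\otimes N}$. Its density with respect to $(pC)^{\otimes rN}$ is
$$\Lambda_s=\prod_{i=1}^N(1+sF_i),\qquad\text{where}\quad F_i=\prod_{j=1}^r\frac{(hC)(w_{ij})}{(pC)(w_{ij})}.$$
Take expectations under $(pC)^{\otimes rN}$. The $rN$ ratios are independent, each with mean $0$ and second moment $\gamma(C)$. So the $F_i$ are independent, with mean $0$ and second moment $\gamma(C)^r$. Therefore

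$$\mathbb E[\Lambda_s\Lambda_{s'}]=\big(1+ss'\,\gamma(C)^r\big)^N\qquad(s,s'=\pm1). \tag{3}$$

For $C=W$, Cauchy–Schwarz and (3) give
$$\sum_y\sqrt{R_+(y)R_-(y)}=\mathbb E\sqrt{\Lambda_+\Lambda_-}\le(1-a^r)^{N/2}.$$
For $C=V$, they give
$$\|Q_+-Q_-\|_1^2\le\mathbb E(\Lambda_+-\Lambda_-)^2=2(1+b^r)^N-2(1-b^r)^N.$$

Choose $c$ with $b<c<a$, and let $N=\lceil c^{-r}\rceil$. As $r\to\infty$,
$$Na^r\ge(a/c)^r\to\infty,\qquad Nb^r\le2(b/c)^r\to0.$$
So both bounds tend to $0$. ∎

In operational terms, (2) says the following. Pick $r$ uniform signs $\sigma_1,\dots,\sigma_r$ subject to their product being $s$, and draw the $j$th letter from $p+\sigma_jh$. Repeat this independently $N$ times.

### 3.3 Forging requires guessing the key

**Lemma 3.** *Suppose pairs $(k,m)$ are sent by a randomized code with these properties.*

1. *A decoder that does not use the key recovers each pair with error probability at most $\eta$.*
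2. *The opponent's output law $Q_{k,m}$ satisfies $d(Q_{k,m},\bar Q_m)\le\eta'$, for some laws $\bar Q_m$ that do not depend on $k$.*

*Let the receiver accept $\hat m$ if he decodes a pair $(\hat k,\hat m)$ with $\hat k=K$, and reject otherwise. Then $P_e\le\eta$ and $P_{I,i},P_{S,i}\le\pi^*+i\eta'$, even against an informed opponent.*

*Proof.* The bound on $P_e$ is immediate. In either attack, let the opponent see all of the first $i$ packets. Condition on the messages and on his random choices, which are independent of $K$.

Let $A_k$ be the set of observations for which his forged word decodes to a pair with key $k$. These sets are disjoint, and success requires the observation to lie in $A_K$. Given $K=k$, the observation has law $\bigotimes_{j\le i}Q_{k,m_j}$. This is within distance $i\eta'$ of $Q^*=\bigotimes_{j\le i}\bar Q_{m_j}$. So the success probability is at most
$$\sum_k\pi(k)\big(Q^*(A_k)+i\eta'\big)\le\pi^*+i\eta'.\qquad∎$$

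### 3.4 Conclusion

*Proof of (a).* Label the pairs $(k,m)$ by distinct strings of $\ell$ signs. Send each sign independently by Lemma 2, with $\varepsilon=\delta/(J\ell)$.

The receiver decodes each block $y$ to a sign $s$ that maximizes $R_s(y)$, and rejects if the resulting string is not a label. Each sign is wrong with probability at most
$$\sum_y\min\{R_+(y),R_-(y)\}\le\sum_y\sqrt{R_+(y)R_-(y)}\le\varepsilon.$$
The opponent's law for any label is within distance $\ell\varepsilon$ of $Q_+^{\otimes\ell}$. So Lemma 3 applies with $\eta=\eta'=\ell\varepsilon=\delta/J$, which proves (a) for $n=\ell n_0$. For larger $n$, pad with a fixed letter and let the receiver ignore those positions. ∎

*Proof of (b).* The opponent takes a most probable key $k^*$ and a uniform message $M'$. He passes $f(k^*,M')$ through his own simulation of $W$ and submits the result.

Let $B$ be the event that $K=k^*$ but this word is not decoded to $M'$. Then
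$$\Pr(B)=\frac{\pi^*}{|\mathcal M|}\sum_m e(k^*,m)\le\bar P_e.$$
Outside $B$, impersonation succeeds whenever $K=k^*$, an event of probability $\pi^*$. Outside $B$, substitution succeeds whenever $K=k^*$ and $M'\ne M_i$, an event of probability $\pi^*(1-1/|\mathcal M|)$. This proves the first two bounds.

An informed opponent instead takes $M'$ uniform on $\mathcal M\setminus\{M_i\}$. Then $M'$ is still independent of $K$ and takes each value with probability at most $2/|\mathcal M|$. So $\Pr(B)\le2\bar P_e$, and the last bound follows. ∎

This completes the proof of Theorem A.

*Remark.* Lemma 3 allows $\bar Q_m$ to depend on $m$. So the message may be sent by any ordinary channel code for $W$, with only the key sent by Lemma 2. For fixed $\mathcal K,J,\delta$, the key then adds a fixed number of letters and costs no message rate.

## 4. Supplement: exponential convergence and growing keys

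We place a standard coset code, an idea due to Wyner [12], on top of Lemma 2. This is the only place where a code is chosen at random.

**Theorem B.** *Assume* (H). *There is an integer $n_0$, depending only on $W$ and $V$, with the following property. If $t$ is a positive integer, $|\mathcal K||\mathcal M|\le2^t$ and $n\ge3n_0t$, then some scheme of length $n$ satisfies*
$$P_e\le2(2/3)^t,\qquad P_{I,i},\,P_{S,i}\le\pi^*+i\,(2/3)^t$$
*for all $i$, even against an informed opponent.*

*Proof.* Fix the code of Lemma 2 with $\varepsilon=1/10$, and rename its inputs $0$ and $1$. Write $|w|$ for Hamming weight. Let $G$ be a $2t\times3t$ matrix over $\mathbb F_2$, and let $G_2$ consist of its last $t$ rows.

Label the pairs $(k,m)$ by distinct vectors $u\in\mathbb F_2^t$. To send $u$, draw $\rho\in\mathbb F_2^t$ uniformly and send each bit of $x=(u,\rho)G$ independently by Lemma 2. Pad to length $n$ as before.

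*Reliability.* The receiver finds $(u,\rho)$ by maximum likelihood. Put $R_x=\bigotimes_jR_{x_j}$. A competitor $(u,\rho)+v$ has codeword $x'=x+vG$. The probability that its likelihood is at least that of $x$ is at most $\sum_y\sqrt{R_x(y)R_{x'}(y)}\le\varepsilon^{|vG|}$. So for every $(u,\rho)$ the error probability is at most
$$S_1=\sum_{v\ne0}\varepsilon^{|vG|}.$$

*Secrecy.* Put $\bar Q=(Q_0+Q_1)/2$ and $\Delta=(Q_0-Q_1)/2$, so that $\|\Delta\|_1\le\varepsilon$. Then
$$\bigotimes_jQ_{x_j}=\bigotimes_j\big(\bar Q+(-1)^{x_j}\Delta\big)=\sum_{w\in\mathbb F_2^{3t}}(-1)^{x\cdot w}\,T_w,$$
where $T_w$ is the tensor product with $\Delta$ in the positions where $w_j=1$ and $\bar Q$ elsewhere. We have $\|T_w\|_1\le\varepsilon^{|w|}$. Averaging over $\rho$ removes every term with $G_2w^{\mathsf T}\ne0$. So for every $u$, the $\ell_1$ distance between the opponent's law and $T_0=\bar Q^{\otimes3t}$ is at most
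$$S_2=\sum_{w\ne0,\ G_2w^{\mathsf T}=0}\varepsilon^{|w|}.$$

*Choice of $G$.* Take $G$ uniformly at random. For $v\ne0$, the word $vG$ is uniform on $\mathbb F_2^{3t}$. For $w\ne0$, we have $G_2w^{\mathsf T}=0$ with probability $2^{-t}$. Since $\sum_w\varepsilon^{|w|}=(1+\varepsilon)^{3t}$, both $\mathbb ES_1$ and $\mathbb ES_2$ are at most
$$2^{-t}(1.1)^{3t}\le(2/3)^t.$$
Fix $G$ with $S_1+S_2\le2(2/3)^t$, and apply Lemma 3 with $\eta=S_1$ and $\eta'=S_2/2$. ∎

Taking $t=\lfloor n/(3n_0)\rfloor$ makes the error terms exponentially small in $n$. The key set, the message set and the number of packets may also grow exponentially. For example, if $|\mathcal K|,|\mathcal M|,J\le2^{t/4}$, then $\pi^*\ge2^{-t/4}$, and Theorems A(b) and B give
$$\Big|\frac{P_D}{\pi^*}-1\Big|\le2\Big(\frac{2\sqrt2}{3}\Big)^t\longrightarrow0.$$
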